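\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{claim}
\declaretheorem[numberlike=theorem]{definition}
\declaretheorem[numberlike=theorem,name=Open Question]{question}

\DeclareMathOperator\HD{HD}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\poly{poly}

\title{\textbf{Is There a Short Proof that Closest String\\ Needs Exhaustive Search?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given $n$ strings in $\Sigma^d$, the \emph{Closest String} problem asks for the center of a smallest Hamming ball containing them, and the \emph{Remotest String} problem asks for a string as far as possible from the nearest of them. Abboud, Fischer, Goldenberg, Karthik~C.\,S.\ and Safier (ESA 2023) showed that, under the Strong Exponential Time Hypothesis (SETH), trying all $|\Sigma|^d$ candidates is essentially optimal for binary Closest String, and for Remotest String whenever $|\Sigma| = o(d)$. We revisit these lower bounds:
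\begin{itemize}
    \item We derive both from one direct reduction from Boolean $k$-SAT. The original proof passes through $q$-ary SAT and then regularizes and balances the formula. We need none of these steps, because we write the assignments in balanced words to begin with. The analysis consists of one factorial estimate and two short claims.
    \item Over a fixed alphabet, the reduction creates only $2^{O(k)}$ strings per clause. It follows that the lower bounds for fixed alphabets also hold under the hypothesis that CNF-SAT of \emph{unbounded} width needs exhaustive search. This hypothesis is left open by the recently announced refutations of SETH.
\end{itemize}
\end{abstract}

\section{Introduction} \label{sec:introduction}

Few tasks on strings are as basic as summarizing many of them by one. In the (continuous) \emph{Closest String} problem we receive a set $X \subseteq \Sigma^d$ of $n$ strings and look for a string in $\Sigma^d$ whose largest Hamming distance to $X$ is minimum. Its dual, \emph{Remotest String}, maximizes the smallest distance instead. The former comes up in computational biology, for instance in primer design~\cite{LanctotLMWZ03}, and the latter amounts to computing the covering radius of a code~\cite{CohenHLL97}.

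Both problems are NP-hard~\cite{FrancesL97,LanctotLMWZ03}, and a long line of work on Closest String has produced approximation schemes and parameterized algorithms~\cite{LiMW02,GrammNR03,MaS09,FischerH26}. In terms of the length $d$, the baseline is to try every candidate in time $O(|\Sigma|^d \poly(nd))$. Abboud, Fischer, Goldenberg, Karthik~C.\,S.\ and Safier~\cite{AbboudFGKS23} gave matching conditional lower bounds. Their proof starts from a simple intuition, but takes several technical stages to implement it. This suggests the question behind our paper:

\begin{center}
    \emph{Can the optimality of exhaustive search be explained by one short reduction?}
\end{center}

\noindent
We show that it can, for the whole range of alphabet sizes treated in~\cite{AbboudFGKS23}.

\subsection{Continuous Closest/Remotest String}

We reprove the following two theorems. They are stated under the Strong Exponential Time Hypothesis (SETH)~\cite{ImpagliazzoP01,ImpagliazzoPZ01}, and the first follows from the binary case of the second.

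\begin{restatable}[Hardness of Closest String~\cite{AbboudFGKS23}]{theorem}{thmclosest} \label{thm:closest}
Assume SETH. For no $\epsilon > 0$ does Closest String over $\{0,1\}$ have an algorithm with running time $O(2^{(1-\epsilon)d} \poly(n))$.
\end{restatable}

\begin{restatable}[Hardness of Remotest String~\cite{AbboudFGKS23}]{theorem}{thmremotest} \label{thm:remotest}
Assume SETH, and let $q = q(d) \geq 2$ be a constant or growing alphabet size with $q = o(d)$. For no $\epsilon > 0$ does Remotest String over $q$ letters have an algorithm with running time $O(q^{(1-\epsilon)d} \poly(n))$.
\end{restatable}

The original proof, which is the only one we know of, has four stages. It first invokes the hardness of a $q$-ary version of SAT~\cite{Traxler08,StephensV19}. It then \emph{regularizes} the formula with auxiliary variables and clauses, so that all clauses meet equally many groups of variables. Next it \emph{balances} the formula: an induction over the alphabet yields exponentially many equisatisfiable formulas, one of which, if satisfiable, has a solution that uses all letters equally often in every group. Finally, each of these formulas is turned into an exponentially large set of strings.

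We dispense with the first three stages. The point is that a string need not \emph{be} an assignment; it only has to \emph{name} one. There are enough balanced strings to name all assignments at almost no cost in length, so there is nothing left to balance. The naming also takes care of the change of alphabet. Regularity is obtained by letting each clause read a few blocks that it does not need. We simplify the last stage as well, by filling all unread blocks with one common letter. For fixed alphabet and clause width, the result is a polynomial-time many-one reduction with a constant number of strings per clause.

\paragraph{Origin of the Ideas}
Playing balanced words against constant words is the core of the last stage in~\cite{AbboudFGKS23}, and our completeness and soundness claims are adapted from there. That idea goes back to Frances and Litman~\cite{FrancesL97}, who write truth values as $01$ and $10$ and use constant pairs as fillers. Naming the assignments of a group of variables by sets of a fixed size is the device that Cygan et al.~\cite{CyganDLMNOPSW16} use for Hitting Set, and packing Boolean variables into larger domains is standard~\cite{Traxler08,StephensV19}. Our contribution is to combine these ideas so that the formula needs no preparation. No result from these papers is used in our proofs.

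\subsection{Formulas of Unbounded Width}

In October 2026, two manuscripts announced $2^{o(N)}$-time algorithms for $k$-SAT on $N$ variables, for every fixed $k$~\cite{OpenAI26,Anthropic26}. Such algorithms refute SETH, and so make any statement conditioned on it vacuously true. We make no use of them: what we prove is an explicit, unconditional reduction (\cref{lem:reduction}).

This reduction stays meaningful without SETH. The hypothesis that CNF-SAT with clauses of arbitrary width needs exhaustive search~\cite{CyganDLMNOPSW16} is implied by SETH, and remains open after the new algorithms (see~\cite{MITHardness26}). Combining our reduction with Schuler's clause shortening~\cite{Schuler05} gives the following statement, which we have not found in the literature.

\begin{restatable}[Hardness from CNF-SAT]{theorem}{thmcnf} \label{thm:cnf}
\Cref{thm:closest}, and \cref{thm:remotest} for every constant $q$, remain true when SETH is replaced by the CNF-SAT Hypothesis.
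\end{restatable}

\subsection{Open Problems}

We reach Closest String from Remotest String by complementing bits. Hence we do not address the question from~\cite{AbboudFGKS23} about Closest String over three or more letters. It would also be interesting to know whether \cref{thm:cnf} has a converse.

\begin{question}[Equivalence with CNF-SAT]
If the CNF-SAT Hypothesis fails, does binary Closest String have an $O(2^{(1-\epsilon)d} \poly(n))$-time algorithm for some $\epsilon > 0$?
\end{question}

\subsection{Outline of the Paper}

\Cref{sec:preliminaries} fixes notation and hypotheses. \Cref{sec:seth} contains the entire proof of \cref{thm:closest,thm:remotest}. The extension to unbounded width, which is not needed for these two theorems, is in \cref{sec:cnf}.

\section{Preliminaries} \label{sec:preliminaries}

Logarithms are to base $2$. A $k$-CNF formula has at most $k$ literals per clause. We assume that no clause is repeated and that no variable occurs twice in a clause.

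\paragraph{Strings}
For $x, y \in \Sigma^d$, the Hamming distance $\HD(x,y)$ counts the positions where $x$ and $y$ differ. We write $x[I]$ for the restriction of $x$ to a set $I$ of positions, and call $x[I]$ \emph{constant} if all its letters are equal. For $X \subseteq \Sigma^d$ let
\begin{equation*}
    \rad(x, X) = \max_{y \in X} \HD(x,y) \qquad\text{and}\qquad \dist(x, X) = \min_{y \in X} \HD(x,y),
\end{equation*}
where $\dist(x, \emptyset) = \infty$.

\begin{definition}[Closest and Remotest String]
The input is a set $X \subseteq \Sigma^d$ of size $n$. \emph{Closest String} asks for a minimizer of $\rad(x,X)$ over $x \in \Sigma^d$, and \emph{Remotest String} for a maximizer of $\dist(x,X)$ over $x \in \Sigma^d$.
\end{definition}

When the alphabet size is a function $q(d)$, we take it to be computable in time $\poly(d)$ and free of abrupt jumps, meaning that $q(d+1) \leq q(d)^K$ for some constant $K$.\footnote{A convention of this kind is implicit whenever a bound for growing alphabets is derived from SETH. Without it, the sizes $q(d)^d$ of the search spaces could skip whole ranges of values of $2^N$, and one would get a fast SAT algorithm only for infinitely many $N$. The reduction in \cref{lem:reduction} needs no convention, as it treats each pair $(q,d)$ separately.}

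\paragraph{Hardness Assumptions}
We work with two hypotheses about formulas with $N$ variables and $M$ clauses.

\begin{definition}[SETH~\cite{ImpagliazzoP01,ImpagliazzoPZ01}]
There is no $\epsilon > 0$ such that, for all $k$, satisfiability of $k$-CNF formulas is decidable in time $O(2^{(1-\epsilon)N})$.
\end{definition}

\begin{definition}[CNF-SAT Hypothesis~\cite{CyganDLMNOPSW16}]
There is no $\epsilon > 0$ such that satisfiability of arbitrary CNF formulas is decidable in time $2^{(1-\epsilon)N} \poly(N,M)$.
\end{definition}

\section{SETH-Hardness in One Reduction} \label{sec:seth}

We begin with the idea. Our aim is a set $X$ and a threshold $R$ such that every string naming a falsifying assignment lies within distance $R$ of $X$, while every satisfying assignment has a name farther away. The obstacle is that a clause ignores most variables, whereas the Hamming distance sees every position. We overcome it in two steps.

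\paragraph{Step 1: Naming the Assignments}
We cut strings into blocks of length $s$ and let each block name the values of a group of variables. Every word names something, and everything has a \emph{balanced} name, in which all letters are equally frequent. This wastes very little space: over $\{0,1\}$, a block of even length $s$ can hold $\lfloor \log \binom{s}{s/2} \rfloor = s - O(\log s)$ variables.

\paragraph{Step 2: Covering the Falsifying Assignments}
For each clause, we put into $X$ the strings that falsify it and are constant on the blocks it does not read. On these blocks, every string is within distance $R$ of some constant string, and a balanced string is at distance exactly $R$ from all of them. So a single mismatch in the blocks that the clause does read decides whether the threshold is crossed.

\subsection{Balanced Names}

A word of length $cq$ over $q$ letters is \emph{balanced} if it contains every letter exactly $c$ times.

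\begin{lemma}[Balanced Names] \label{lem:names}
For every $0 < \delta < 1$ there is an integer $c \geq 1$ with the following property. Let $|\Sigma| = q \geq 2$ and $s = cq$. Then there are an integer $\ell \geq (1-\delta) s \log q$ and a map $\pi \colon \Sigma^s \to \{0,1\}^\ell$ under which every element of $\{0,1\}^\ell$ has a balanced preimage. The map can be tabulated in time $q^{O(s)}$.
\end{lemma}
\begin{proof}
Choose $c$ with $\log(2ec)/c \leq \delta$. By the standard bounds $(m/e)^m \leq m! \leq em\,(m/e)^m$, the number $h$ of balanced words satisfies
\begin{equation*}
    h = \frac{s!}{(c!)^q} \geq \frac{(s/e)^s}{(ec)^q\,(c/e)^s} = \frac{q^s}{(ec)^q}.
\end{equation*}
Thus $\ell := \lfloor \log h \rfloor \geq s \log q - q \log(2ec) \geq s \log q - \delta s \geq (1-\delta) s \log q$. Map the first $2^\ell$ balanced words bijectively to $\{0,1\}^\ell$, and map all other words to $0^\ell$.
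\end{proof}

\subsection{From SAT to Remotest String}

\begin{lemma}[Reduction] \label{lem:reduction}
Let $\delta$, $\Sigma$, $q$ and $s = cq$ be as in \cref{lem:names}, let $k \geq 1$, and let $d \geq ks$. Given a $k$-CNF formula $\phi$ with $M$ clauses and at most $(1-\delta)(d-s)\log q$ variables, we can compute a set $X \subseteq \Sigma^d$ of at most $M q^{(k+1)s}$ strings and an integer $R$ such that
\begin{equation*}
    \phi \text{ is satisfiable} \quad\Longleftrightarrow\quad \dist(x, X) > R \text{ for some } x \in \Sigma^d.
\end{equation*}
The computation takes time $q^{O(ks)} \poly(d, M)$.
\end{lemma}
\begin{proof}
Split the $d$ positions into $B = \lfloor d/s \rfloor \geq k$ blocks of length $s$ and fewer than $s$ leftover positions. Since $B\ell \geq (1-\delta)(d-s)\log q$, we can distribute the variables among the blocks, at most $\ell$ to each. Applying $\pi$ block by block turns any $x \in \Sigma^d$ into an assignment, which we denote by $\pi(x)$.

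The variables of a clause $C$ lie in at most $k$ blocks. Choose exactly $B - k$ blocks holding no variable of $C$, and let $U_C$ be the set of their positions. Whether $\pi(x)$ satisfies $C$ does not depend on $x[U_C]$. Define
\begin{align*}
    X &= \bigcup_{C} \bigl\{\, y \in \Sigma^d : \pi(y) \text{ falsifies } C \text{ and } y[U_C] \text{ is constant} \,\bigr\}, \\
    R &= (B-k)(s-c).
\end{align*}
Fewer than $(k+1)s$ positions lie outside $U_C$, so at most $q^{(k+1)s}$ strings are constant on $U_C$. Enumerating them for each clause gives the claimed size and time bounds. The equivalence follows from two claims.

\begin{claim}[Completeness]
If $\phi$ is satisfiable, then some $x \in \Sigma^d$ has $\dist(x,X) > R$.
\end{claim}
\begin{proof}
By \cref{lem:names}, there is a string $x$ with all blocks balanced such that $\pi(x)$ satisfies $\phi$. Consider any $y \in X$, contributed by the clause $C$. In each of the $B-k$ blocks of $U_C$, the string $x$ is balanced and $y$ is constant, so they differ in exactly $s-c$ positions. This makes $R$ mismatches inside $U_C$. There is another one outside $U_C$, because $\pi(x)$ satisfies $C$ and $\pi(y)$ does not.
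\end{proof}

\begin{claim}[Soundness]
If $\phi$ is unsatisfiable, then every $x \in \Sigma^d$ has $\dist(x,X) \leq R$.
\end{claim}
\begin{proof}
Let $C$ be a clause falsified by $\pi(x)$. Some letter occurs at least $|U_C|/q = (B-k)c$ times in $x[U_C]$. Overwrite all of $x[U_C]$ with this letter. This changes at most $(B-k)s - (B-k)c = R$ positions, and the resulting string belongs to $X$.
\end{proof}

Together, the two claims prove the lemma.
\end{proof}

\subsection{Assembling the Theorems}

What remains is to choose $d$ and add up the running times.

\thmremotest*
\begin{proof}
Suppose that there is such an algorithm, where we may assume $\epsilon < 1$, and set $\delta = \epsilon/2$. Fix any $k$, and let $\phi$ be a $k$-CNF formula with $N$ variables and hence $\poly(N)$ clauses. Take the largest $d$ with $d \log q(d) \leq N$, and write $q = q(d)$ and $L = d \log q$. By maximality,
\begin{equation*}
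    L \leq N < (d+1) \log q(d+1) \leq 2KL.
\end{equation*}
As $N$ grows so does $d$, and $s = cq = o(d)$. In particular $d \geq ks$ for large $N$.

\Cref{lem:reduction} accommodates $N' = \lfloor (1-\delta)(d-s)\log q \rfloor = (1 - \delta - o(1))L$ variables, so we try all values of the other $N - N'$. For each resulting formula, the lemma builds an instance of size $2^{o(L)}$ in time $2^{o(L)}$. We compute a remotest string in time $2^{(1-\epsilon+o(1))L}$ and compare its distance with $R$. This decides $\phi$ in total time
\begin{equation*}
    2^{N-N'} \cdot 2^{(1-\epsilon+o(1))L} = 2^{N - (\epsilon/2 - o(1))L} = O\bigl(2^{(1-\frac{\epsilon}{5K})N}\bigr).
\end{equation*}
The saving $\frac{\epsilon}{5K}$ does not depend on $k$, which contradicts SETH.
\end{proof}

\thmclosest*
\begin{proof}
Let $\overline{x}$ be the bitwise complement of $x \in \{0,1\}^d$. Then $\HD(\overline{x}, y) = d - \HD(x,y)$ for all $y$, and so $\dist(\overline{x}, X) = d - \rad(x, X)$. The complement of a closest string is therefore a remotest string, and \cref{thm:remotest} applies with $q = 2$.
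\end{proof}

\section{CNF-SAT-Hardness via Clause Shortening} \label{sec:cnf}

For constant $q$, the instance in \cref{lem:reduction} has $M \cdot 2^{O(k)}$ strings, which is polynomial in $M$ even for $k = O(\log M)$. A version of Schuler's branching~\cite{Schuler05} brings any formula down to this width.

\thmcnf*
\begin{proof}
By complementation, it suffices to treat Remotest String. Suppose that it can be solved in time $O(q^{(1-\epsilon)d}\poly(n))$ for constants $q \geq 2$ and $0 < \epsilon < 1$. Set $\delta = \epsilon/2$ and $\gamma = \frac{1-\epsilon}{1-\delta} \in (0,1)$, and note that $s$ is now a constant.

First consider a $k$-CNF formula with $N$ variables and at most $M$ clauses, for arbitrary $k$. Let $d = s + \lceil N/((1-\delta)\log q) \rceil$. If $d \geq ks$, we apply \cref{lem:reduction} and the assumed algorithm. Otherwise $N = O(k)$, and we try all assignments. In both cases we decide the formula in time
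\begin{equation} \label{eq:narrow}
    2^{\gamma N + O(k)} \poly(N,M),
\end{equation}
where the hidden constants do not depend on $k$.

Now let $\phi$ be any CNF formula with $N$ variables and $M \geq 1$ clauses, and fix $k = \lceil \log(2M)/\gamma \rceil$. Obtain $\phi'$ by truncating each clause of width more than $k$ to its first $k$ literals. An assignment satisfying $\phi'$ satisfies $\phi$. Conversely, an assignment satisfying $\phi$ either satisfies $\phi'$ or falsifies all $k$ literals of some truncated clause. So we decide $\phi'$ using~\eqref{eq:narrow}, and for each truncated clause we recurse, with the same $k$, on $\phi$ with these $k$ literals set to false. We accept if any of these formulas is satisfiable.

At depth $j$ of the recursion there are at most $M^j$ formulas, each with $N - jk$ variables and at most $M$ clauses. Since $2^{O(k)} = \poly(N,M)$ and $M \cdot 2^{-\gamma k} \leq \frac12$, the total time is at most
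\begin{equation*}
    \sum_{j \geq 0} M^j \, 2^{\gamma(N - jk)} \poly(N,M) \leq 2 \cdot 2^{\gamma N} \poly(N,M).
\end{equation*}
As $\gamma < 1$, this contradicts the CNF-SAT Hypothesis.
\end{proof}

\end{document}
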